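\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[text={450pt,575pt},headheight=9pt,centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}\newcommand{\cK}{\mathcal K}
\newcommand{\Spec}{\operatorname{Spec}}\newcommand{\Def}{\operatorname{Def}}
\newcommand{\res}{\operatorname{res}}\newcommand{\ord}{\operatorname{ord}}
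\title[The reduced versal base of a cyclic quotient singularity]{Residues and the reduced versal base of a cyclic quotient singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $X$ be a toric surface singularity of embedding dimension at least
four. We show that its miniversal base is defined over $\Z$ by an ideal
$J$ generated by explicit residues, and we determine the radical of $J$.
The radical has a Gr\"obner basis consisting of products of parameters
and divided differences, with squarefree leading monomials. This solves
the problem, left open by Stevens, of finding the equations of the
reduced base, and shows that the reduced base is seminormal.
We also derive the irreducible components from the equations.
Their classification by continued fractions, due over $\C$ to
Koll\'ar--Shepherd-Barron, Christophersen and Stevens, therefore holds
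in every characteristic, including mixed characteristic.
\end{abstract}
\maketitle

\section{Introduction}

Cyclic quotient surface singularities have long been the test case for
the study of singular base spaces in deformation theory. Their
miniversal bases can be reducible and nonreduced, as Pinkham
\cite{Pinkham} found for cones over rational normal curves, and yet
they depend only on a continued fraction; see
\cite{Riemenschneider,KSB,Christophersen,Stevens91,Stevens13}.

Over $\C$, these bases have been studied in two ways. The first is
birational. Using the minimal model program for threefolds,
Koll\'ar and Shepherd-Barron \cite{KSB} showed that the irreducible
components are deformation spaces of certain partial resolutions.
Christophersen \cite{Christophersen} attached an explicit family to
each suitably bounded continued fraction representing zero, and
Stevens \cite{Stevens91} deduced from \cite{KSB} that these families
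give all the components.

The second way is through equations. Riemenschneider
\cite{Riemenschneider} computed the tangent space, and Arndt
\cite{Arndt} gave a recursive procedure for the ideal $J$ of the base.
Brohme \cite{Brohme} proposed closed formulas, which Hamm \cite{Hamm}
proved by means of rooted trees. These works are presented in
\cite{Stevens13}.

Neither description gives the ideal $\sqrt J$ of the reduced base, which
records how the components meet. Stevens took up this problem in
\cite[Section~5]{Stevens13}. He constructed an ideal $J'$ with the
correct reduced components and conjectured that
$\sqrt J=\sqrt{J'}\supset J'\supset J$, but observed that $J'$ falls
short of the radical.

In this paper we determine $\sqrt J$ for every cyclic quotient surface
singularity. For this we first give new generators of $J$, each of
which is a single coefficient of a Laurent series. We then find the zero
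set of $J$ by a valuation argument, without birational geometry.
All the arguments work over $\Z$. In positive characteristic, the
singularities of the nearby fibres have been studied in
\cite{LMM,Pfeifer}, but we know of no earlier classification of the
components.

Fix integers $n\ge2$ and $a_1,\ldots,a_n\ge2$. Let $M$ be a lattice
with basis $w_0,w_1$, define $w_2,\ldots,w_{n+1}$ by
$w_{i-1}+w_{i+1}=a_iw_i$, and for a field $K$ set
\[
 S=\N w_0+\cdots+\N w_{n+1},\qquad X=\Spec K[S].
\]
Every normal toric surface singularity of embedding dimension $n+2$
has this form. For $K=\C$, it is the quotient $\frac1N(1,q)$ with
$N/(N-q)=[a_1,\ldots,a_n]$. If $\Lambda$ is a complete local Noetherian
ring with residue field $K$, we write $\Def^X_\Lambda$ for the functor
of flat deformations of $X$ over local Artinian $\Lambda$-algebras with
residue field $K$.

Our parameter ring is
\[
 T=\Z[t,x]=\Z[\,t_2,\ldots,t_{n-1},\ x_{i,r}:1\le i\le n,\ 1\le r<a_i\,],
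\]
and $T_R=T\otimes R$ for a ring $R$. With the conventions
$t_1=t_n=t_{n+1}=0$ and $x_{i,a_i}=1$, put
\begin{equation}\label{eq:Z}
 Z_i(z)=\sum_{r=1}^{a_i}x_{i,r}z^{r-1},\qquad f_i(z)=(z+t_i)Z_i(z).
\end{equation}
As in \cite{Arndt,Stevens13}, we start from the equations
\begin{equation}\label{eq:chain}
 z_{i-1}(z_{i+1}+t_{i+1})=f_i(z_i),\qquad 1\le i\le n.
\end{equation}
They express each of $z_0,\ldots,z_{n+1}$ as a Laurent series in
$z_{i-1}$ and $z_i$. Let $\pi_{ij}\in T$ be the coefficient of
$z_{i-1}^0z_i^{-1}$ in the series for $z_j$, and set
\[
 J=(\pi_{ij}:1\le i\le n,\ 0\le j\le n+1),\qquad B=T/J,\qquad
 \widehat B_\Lambda=\Lambda[[t,x]]/(\pi_{ij}).
\]

A \emph{zero sequence} on an interval $[p,q]$ consists of positive
integers $\alpha_p,\ldots,\alpha_q$ with $\alpha_p=\alpha_q=1$ such that,
on setting $\alpha_{p-1}=\alpha_{q+1}=0$, the numbers
\[
 k_i=(\alpha_{i-1}+\alpha_{i+1})/\alpha_i,\qquad p\le i\le q,
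\]
are integers. Then $[k_p,\ldots,k_q]$ is a continued fraction
representing zero. Let $\cK$ be the finite set of zero sequences on
$[1,n]$ with $k_i\le a_i$ for all $i$. For $\alpha\in\cK$, put
$F(\alpha)=\{i:1<i<n,\ \alpha_i=1\}$ and
\begin{equation}\label{eq:D}
 D_i=\begin{cases}
 (z+t_i)^{\alpha_{i-1}-1}z^{\alpha_{i+1}},&i\in F(\alpha),\\
 z^{k_i-1},&i\notin F(\alpha).
 \end{cases}
\end{equation}
Let $I_\alpha\subset T$ be generated by the $t_i$ with
$i\notin F(\alpha)$ and by the coefficients of the remainders of the
$Z_i$ on division by the $D_i$.

Section~\ref{sec:family} shows that \eqref{eq:chain} extends to a flat
family exactly when the residues $\pi_{ij}$ vanish. In
Section~\ref{sec:versal}, we prove that this family is universal among
graded deformations and deduce that it is miniversal. Here we use the
technique of Filip \cite[Section~3]{Filip}, who treats parameter degrees
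on one ray: homogeneous lifts of indecomposable characters are unique
up to translation. Section~\ref{sec:components} reads off the components
from orders of vanishing of the $f_i$; for the use of such orders on one
ray of degrees, compare \cite[Section~4]{Filip}.
Section~\ref{sec:radical} computes the radical.

Our main results are as follows.

\begin{theorem}\label{thm:hull}
There is a $B$-algebra $\cA$, free as a $B$-module and generated by
elements $z_0,\ldots,z_{n+1}$ satisfying \eqref{eq:chain}, whose fibre at
$t=x=0$ is $\Z[S]$. For every $\Lambda$, the induced formal family over
$\widehat B_\Lambda$ is a hull of $\Def^X_\Lambda$.
\end{theorem}

\begin{theorem}\label{thm:components}
We have $\sqrt J=\bigcap_{\alpha\in\cK}I_\alpha$. If $\Lambda$ is a
domain, then $\alpha\mapsto I_\alpha\widehat B_\Lambda$ is a bijection
from $\cK$ to the set of minimal primes of $\widehat B_\Lambda$. The
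component defined by $I_\alpha$ is formally smooth over $\Lambda$, of
relative dimension $|F(\alpha)|+\sum_i(a_i-k_i)$.
\end{theorem}

\begin{theorem}\label{thm:radical}
For every reduced ring $R$, the explicit products $G_\omega\in T$ of
Definition~\ref{def:words} form a monic Gr\"obner basis of
$\sqrt{JT_R}$ with squarefree leading monomials. If $\Lambda$ is
reduced, they generate the nilradical of $\widehat B_\Lambda$.
\end{theorem}

Over $\C$, our ideal $J$ is Arndt's ideal (Remark~\ref{rem:Arndt}), and
the list of components in Theorem~\ref{thm:components} is that of
\cite{Christophersen,Stevens91}. Theorem~\ref{thm:radical} is new also
over $\C$. It shows that the reduced base degenerates to a
Stanley--Reisner scheme and is seminormal
(Corollary~\ref{cor:seminormal}), although in general no choice of
coordinates makes it a union of coordinate subspaces
(Remark~\ref{rem:nonmonomial}).

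We do not use the ideal $J'$, and we make no claim about the inclusion
$J\subset J'$. The embedded components of the base are not determined
here.

\section{The family and its equations}\label{sec:family}

In this section we solve \eqref{eq:chain} in a ring of Laurent series
and decide when the solutions generate a flat algebra.

We recall some standard facts about $S$; see \cite[Chapter~10]{CLS}.
Normalize the determinant on $M$ by $\det(w_0,w_1)=1$. Then
$\det(w_i,w_{i+1})=1$ for all $i$. As $j$ increases, $\det(w_0,w_j)$
strictly increases and $\det(w_j,w_{n+1})$ strictly decreases.
For $p\le q$, let $S_{p,q}$ be the set of lattice points in the cone
spanned by $w_p$ and $w_q$. If $p<q$, then
\[
 S_{p,q}=\{u\in M:\det(w_p,u)\ge0,\ \det(u,w_q)\ge0\}
 =\bigcup_{p\le i<q}(\N w_i+\N w_{i+1}).
\]
We have $S=S_{0,n+1}$, and the $w_i$ are the indecomposable elements of
$S$. The linear form taking the value $1$ on $w_i$ and $w_{i+1}$ is at
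least $1$ on $S\setminus\{0\}$. Summing the defining relations gives
\begin{equation}\label{eq:sum}
 w_{p-1}+w_{q+1}=w_p+w_q+\sum_{i=p}^q(a_i-2)w_i\in S_{p,q},
 \qquad 1\le p\le q\le n.
\end{equation}

For a commutative ring $R$, let $L_R$ be the ring of formal sums
$\sum_{u\in M}c_u\chi^u$, with $c_u\in R$, whose support lies in a
translate of $-S$. Order $M$ by an injective homomorphism
$M\to\mathbb R$ that is positive on $S\setminus\{0\}$. Every nonzero
series then has a largest exponent, its \emph{leading exponent}.
A series is \emph{monic of degree $u$} if it is supported in $u-S$ and
the coefficient of $\chi^u$ is $1$. Monic series form a group under
multiplication. If $e_u$ is monic of degree $u$ for each $u\in M$, then
every series has a unique expansion $\sum c_ue_u$ with support in a
translate of $-S$. Its leading exponent and leading coefficient do not
depend on the choice of the $e_u$.

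\begin{definition}\label{def:chain}
A \emph{chain} over $R$ consists of elements $t_2,\ldots,t_{n-1}\in R$
and monic polynomials $f_i\in R[z]$ of degree $a_i$, for $1\le i\le n$.
Given a chain, put $z_0=\chi^{w_0}$ and $z_1=\chi^{w_1}$, define
$z_2,\ldots,z_{n+1}\in L_R$ by \eqref{eq:chain}, and write
$y_i=z_i+t_i$.
\end{definition}

The series $z_i$ and $y_i$ are monic of degree $w_i$.
For $u=\mu w_i+\nu w_{i+1}$ with $\mu,\nu\ge0$, we call
$e_u=z_i^\mu z_{i+1}^\nu$ the \emph{standard monomial} of degree $u$.
For $u\notin S$, put $e_u=\chi^u$. Set
\[
 \cA_{p,q}=\bigoplus_{u\in S_{p,q}}Re_u\subset L_R.
\]
The leading exponent of a nonzero element of $\cA_{p,q}$ lies in
$S_{p,q}$. We call the chain \emph{flat} if $\cA_{0,n+1}$ is a subring
of $L_R$.

For $1\le i\le n$, expand a series in the monomials
$z_{i-1}^\mu z_i^\nu$ with $\mu,\nu\in\Z$, and let $\rho_i$ be the
coefficient of $z_{i-1}^0z_i^{-1}$. Since $y_{i+1}=f_i(z_i)/z_{i-1}$,
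we have $\rho_i(y_{i+1}^\mu z_i^\nu)=0$ for $\mu\ne0$. Hence
\begin{equation}\label{eq:rho}
 \rho_i\ \text{vanishes on}\ R[z_{i-1}^{\pm1},z_i]\
 \text{and on}\ R[z_i,y_{i+1}^{\pm1}].
\end{equation}
For $1\le p\le q\le n$, consider the condition
\[
 (C_{p,q})\qquad z_{p-1}y_{q+1}\in R[z_p,\ldots,z_q].
\]
For $p=q$, it holds by \eqref{eq:chain}.

\begin{lemma}\label{lem:straighten}
Consider a chain over $R$.
\begin{enumerate}
\item If $(C_{i,j})$ holds for $p<i\le j<q$, then
$\cA_{p,q}=R[z_p,\ldots,z_q]$.
\item If $(C_{p,j})$ holds for $p\le j<q$, then
$z_p,\ldots,z_q\in R[z_{p-1}^{\pm1},z_p]$.
\item If $(C_{i,q})$ holds for $p<i\le q$, then
$z_p,\ldots,z_q\in R[z_q,y_{q+1}^{\pm1}]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we show that every monomial in $z_p,\ldots,z_q$ lies in
$\cA_{p,q}$, by induction on $q-p$ and then on the exponent of $z_q$.
We may assume that $q-p\ge2$ and that $z_pz_q$ divides the monomial.
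By $(C_{p+1,q-1})$, we have $z_pz_q=P-t_qz_p$ with
$P\in R[z_{p+1},\ldots,z_{q-1}]$, and this substitution lowers the
exponent of $z_q$. For (2), solve $(C_{p,j})$ for $y_{j+1}$ and use
induction on $j$. Part (3) is symmetric.
\end{proof}

\begin{proposition}\label{prop:flat}
The following conditions on a chain are equivalent:
\begin{enumerate}
\item[(a)] the chain is flat;
\item[(b)] $(C_{p,q})$ holds for all $1\le p\le q\le n$;
\item[(c)] $\rho_i(z_j)=0$ for all $1\le i\le n$ and $0\le j\le n+1$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:straighten} and \eqref{eq:rho}, condition (b) implies
(a) and (c). Conversely, assume (a) or (c). We prove $(C_{p,q})$ by
induction on $q-p$, so let $p<q$. Expand $P=z_{p-1}y_{q+1}$ in the
$e_u$ and write $P=P_0+E$, where $P_0$ collects the terms with
$u\in S_{p,q}$. There are finitely many such terms, so
$P_0\in\cA_{p,q}$. Suppose that $E\ne0$, and let $u\notin S_{p,q}$ and
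$c\ne0$ be its leading exponent and coefficient. We will show that $u$
has one of two values, both of which are excluded by (a) and by (c).

For $p\le i<q$, the induction hypothesis and
Lemma~\ref{lem:straighten} give
$z_iP=z_{p-1}(z_iy_{q+1})\in R[z_{p-1},\ldots,z_q]=\cA_{p-1,q}$.
This ring also contains $z_iP_0$, and hence $z_iE$. In the same way,
$y_iE\in\cA_{p,q+1}$ for $p<i\le q$. Taking leading exponents gives
\begin{equation}\label{eq:leading}
 u+w_i\in S_{p-1,q}\quad(p\le i<q),\qquad
 u+w_i\in S_{p,q+1}\quad(p<i\le q).
\end{equation}

Next, we claim that
\begin{equation}\label{eq:weight}
 w_{p-1}+w_{q+1}-u\in w_l+S\qquad\text{for some }p\le l\le q.
\end{equation}
Consider the chain whose coefficients are indeterminates. Give $t_l$
the degree $w_l$ and the coefficient of $z^r$ in $f_l$ the degree
$(a_l-r)w_l$. Then $c$ is the specialization of a homogeneous polynomial
$\widetilde c$ of degree $w_{p-1}+w_{q+1}-u$. If we set $t_l=0$ and
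$f_l=z^{a_l}$ for $p\le l\le q$, then $z_{p-1},\ldots,z_q,y_{q+1}$
satisfy the same monomial relations as
$\chi^{w_{p-1}},\ldots,\chi^{w_{q+1}}$. By \eqref{eq:sum}, $P$ becomes
a standard monomial with degree in $S_{p,q}$, and $\widetilde c$
becomes zero. Thus every term of $\widetilde c$ contains an
indeterminate with index in $[p,q]$, which proves \eqref{eq:weight}.

Since $u\notin S_{p,q}$, either $\det(w_p,u)<0$ or $\det(u,w_q)<0$.
In the first case, $u+w_{p+1}\in S_{p,q+1}$ forces $\det(w_p,u)=-1$,
so $u=w_{p-1}+\kappa w_p$ with $\kappa\in\Z$. The condition
$u+w_p\in S_{p-1,q}$ gives $\kappa\ge-1$. If $\kappa\ge0$, then
\eqref{eq:weight} gives $w_{q+1}-w_l\in S$, contrary to the
indecomposability of $w_{q+1}$. Hence $u=w_{p-1}-w_p$. In the second
case, $u+w_{q-1}\in S_{p-1,q}$ and $u+w_q\in S_{p,q+1}$ lead in the
same way to $u=w_{q+1}-w_q$.

Neither value lies in $S$. Under (a), however, $E=P-P_0$ belongs to
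$\cA_{0,n+1}$, a contradiction. Now assume (c). If $u=w_{p-1}-w_p$,
then $E/z_{p-1}$ has leading term $c\chi^{-w_p}$, while
$P_0/z_{p-1}\in R[z_{p-1}^{\pm1},z_p]$ by
Lemma~\ref{lem:straighten}. Therefore
\[
 \rho_p(z_{q+1})=\rho_p(P/z_{p-1})=\rho_p(E/z_{p-1})=c\ne0.
\]
If $u=w_{q+1}-w_q$, then similarly
$\rho_q(z_{p-1})=\rho_q(E/y_{q+1})=c\ne0$. Both contradict (c), so $E=0$.
\end{proof}

The first residues follow directly from \eqref{eq:chain}:
\[
 \rho_{i-1}(z_{i+1})=f_i(-t_i)\quad(i>1),\qquad
 \rho_{i+1}(z_{i-1})=f_i(0)\quad(i<n).
\]
Thus in a flat chain every $f_i$ is divisible by $z+t_i$, as in
\eqref{eq:Z}. For the chain \eqref{eq:Z} over $T$, we have
$\pi_{ij}=\rho_i(z_j)$ by definition. This polynomial is homogeneous of
degree $w_i+w_j$ for the grading
\[
 \deg t_i=w_i,\qquad \deg x_{i,r}=(a_i-r)w_i.
\]
Since all the expansions commute with base change,
Proposition~\ref{prop:flat} has the following consequence.

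\begin{corollary}\label{cor:family}
Flat chains over $R$ correspond bijectively to ring homomorphisms
$B\to R$. The $M$-graded algebra $\cA=B[z_0,\ldots,z_{n+1}]\subset L_B$
is $B$-free on the standard monomials, and its fibre at $t=x=0$ is
$\Z[S]$. The algebra $\cA_{0,n+1}$ of a flat chain over $R$ is
$\cA\otimes_BR$.\qed
\end{corollary}

\begin{remark}\label{rem:closed}
Write $\res$ for the coefficient of $z^{-1}$ in a series in descending
powers of $z$. Equation \eqref{eq:chain} gives
\[
 y_{l+1}^{\alpha_l}z_l^{-\alpha_{l+1}}
 =\sum_{\alpha_{l-1}\in\Z}
 \res\frac{f_l(z)^{\alpha_l}}{(z+t_l)^{\alpha_{l-1}+1}z^{\alpha_{l+1}}}
 \cdot y_l^{\alpha_{l-1}}z_{l-1}^{-\alpha_l}.
\]
Applying this repeatedly to $y_{q+1}$ yields, for $2\le p\le q\le n$,
\[
 \pi_{p-1,q+1}=\sum_\alpha\prod_{l=p}^q
 \res\frac{f_l(z)^{\alpha_l}}{(z+t_l)^{\alpha_{l-1}+1}z^{\alpha_{l+1}}}.
\]
The sum runs over the integer sequences with $\alpha_p=\alpha_q=1$ and
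$\alpha_{p-1}=\alpha_{q+1}=0$, and has finitely many nonzero terms.
For $\pi_{q+1,p-1}$, the denominators are
$(z+t_l)^{\alpha_{l-1}}z^{\alpha_{l+1}+1}$ instead.
\end{remark}

\begin{example}\label{ex:quintic}
Let $n=4$ and $a=(2,2,2,2)$, so that $X$ is the cone over the rational
normal quintic. Writing $x_i=x_{i,1}$, we have $f_i=(z+t_i)(z+x_i)$.
The first two equations \eqref{eq:chain} give
\[
 z_0=\frac{(z_2+t_2)(z_2+x_2)^2}{y_3^2}+\frac{x_1(z_2+x_2)}{y_3}.
\]
To find $\pi_{40}$, substitute $z_2=y_3(z_3+x_3)/z_4$ and take the
coefficient of $z_3^0z_4^{-1}$. The nonzero residues are
\[
\begin{aligned}
 \pi_{31}&=t_2x_2,&\pi_{42}&=t_3x_3,\\
 \pi_{30}&=x_1x_2,&\pi_{25}&=x_3x_4,\\
 \pi_{41}&=(x_2+t_2)x_3,&\pi_{14}&=x_2(x_3-t_3),\\
 \pi_{40}&=x_2^2+2t_2x_2+x_1x_3,\qquad&\pi_{15}&=x_3^2+x_2x_4.
\end{aligned}
\]
\end{example}

\section{Graded universality and miniversality}\label{sec:versal}

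In this section we show that every graded deformation of $X$ comes from
a unique flat chain. We then compare $B$ with a hull.

\subsection{The normal form of a graded deformation}

Let $I$ be a nilpotent ideal of a ring $R$, and let $A_R$ be a flat
$R$-algebra with an identification $A_R/IA_R=(R/I)[S]$. Choose lifts
$z_i\in A_R$ of the $\chi^{w_i}$. In a flat $R$-module, any lifts of a
basis modulo $I$ form a basis. Hence the standard monomials in the
$z_i$ form a basis of $A_R$ and part of a basis of $A_R[1/z_0z_1]$.
The Laurent monomials in $z_0,z_1$ also form a basis of the latter ring.
We obtain
\begin{equation}\label{eq:embedding}
 A_R\subset R[z_0^{\pm1},z_1^{\pm1}]=R[M]\subset L_R,
 \qquad z_0=\chi^{w_0},\quad z_1=\chi^{w_1}.
\end{equation}

\begin{definition}\label{def:graded}
A \emph{graded base} is a ring $R=\bigoplus_{m\in S}R_m$ whose ideal
$R_+=\bigoplus_{m\ne0}R_m$ is nilpotent. A \emph{graded deformation}
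over $R$ is a flat $M$-graded $R$-algebra $A_R$ with a graded
identification $A_R/R_+A_R=R_0[S]$.
\end{definition}

Two lemmas restrict the terms that can occur in $z_{i-1}z_{i+1}$.

\begin{lemma}\label{lem:divisors}
If $u,u'\in S$ and $u+u'=a_iw_i$, then $u$ and $u'$ are either both
multiples of $w_i$ or both indecomposable.
\end{lemma}
\begin{proof}
If they are not multiples of $w_i$, we may assume that
$\kappa=\det(w_i,u')\ge1$. Then $u=\kappa w_{i-1}+\lambda w_i$ and
$u'=\kappa w_{i+1}+\lambda'w_i$ for integers $\lambda,\lambda'$, and
\[
 a_i=\kappa(a_i-2)+(\kappa+\lambda)+(\kappa+\lambda').
\]
Here $\kappa+\lambda$ is the value at $u$ of the linear form equal to $1$
on $w_{i-1}$ and $w_i$, which is at least $1$ on $S\setminus\{0\}$.
The analogous statement holds for $\kappa+\lambda'$. Both values must
therefore equal $1$, so $u$ and $u'$ are indecomposable.
\end{proof}

\begin{lemma}\label{lem:firstorder}
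Let $R=R_0\oplus N$, where $N$ is an ideal of square zero placed in an
arbitrary degree $m\in M$. Let $A_R$ be a flat graded $R$-algebra with
$A_R/NA_R=R_0[S]$, and let the $z_i$ be homogeneous lifts of the
$\chi^{w_i}$.
\begin{enumerate}
\item If $m\notin S\setminus\{0\}$, then the deformation $A_R$ is trivial.
\item If $m=w_l$ and $|l-i|\ge2$, then $z_{i-1}z_{i+1}=z_i^{a_i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Using \eqref{eq:embedding}, write
$z_j=\chi^{w_j}+\gamma_j\chi^{w_j-m}$ with $\gamma_j\in N$ and
$\gamma_0=\gamma_1=0$. We first prove by induction on $j$ that
\begin{equation}\label{eq:gamma}
 \det(w_0,w_j-m)<0\quad\Longrightarrow\quad\gamma_j=0.
\end{equation}
Let $j\ge2$ satisfy the inequality. All smaller indices satisfy it too,
so their $\gamma$'s vanish. By \eqref{eq:sum}, the standard monomial $e$
of degree $w_0+w_j$ involves only $z_1,\ldots,z_{j-1}$. Thus
\[
 z_0z_j-e=\gamma_j\chi^{w_0+w_j-m}\in NA_R=\bigoplus_{u\in S}N\chi^u.
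\]
The exponent is not in $S$, so $\gamma_j=0$.

Both assertions of the lemma are invariant under reversing the order of
the $w_j$. In (1), we may therefore assume that $\det(m,w_{n+1})\le0$.
Then $\det(w_j-m,w_{n+1})\ge0$ for all $j$. By \eqref{eq:gamma}, either
$\gamma_j=0$ or $w_j-m\in S$. In both cases $\chi^{w_j}\in A_R$, and
hence $A_R=R[S]$. In (2), we may assume that $l\ge i+2$. Then
\eqref{eq:gamma} gives $\gamma_{i-1}=\gamma_i=\gamma_{i+1}=0$.
\end{proof}

\begin{proposition}\label{prop:universal}
Every graded deformation over a graded base $R$ is isomorphic to
$\cA\otimes_BR$ for a unique graded homomorphism $B\to R$.
\end{proposition}
\begin{proof}
Choose homogeneous lifts $z_j$. Since $w_j$ is indecomposable,
$(R_+A_R)_{w_j}=R_{w_j}$. Thus the other homogeneous lifts are the
elements $z_j+\tau_j$ with $\tau_j\in R_{w_j}$.

Expand $z_{i-1}z_{i+1}$ in the standard monomials. By
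Lemma~\ref{lem:divisors},
\[
 z_{i-1}z_{i+1}=g_i(z_i)+\sum_{j\ne i}c_{ij}z_j,
\]
where $g_i$ is monic of degree $a_i$, and a nonzero $c_{ij}$ has degree
$w_l$ for some $l\ne i$ with $w_j+w_l=a_iw_i$. As $w_l$ is
indecomposable, $R_0\oplus R_{w_l}$ is a quotient ring of $R$.
Lemma~\ref{lem:firstorder}(2), applied over this quotient, gives
$c_{ij}=0$ unless $l=i\pm1$. Consequently there are unique
$b_i\in R_{w_{i-1}}$ and $b_i'\in R_{w_{i+1}}$ such that
\[
 (z_{i-1}-b_i)(z_{i+1}-b_i')\in R[z_i].
\]
Replacing each $z_j$ by $z_j+\tau_j$ changes $b_i$ to $b_i+\tau_{i-1}$
and $b_i'$ to $b_i'+\tau_{i+1}$. The $n+2$ conditions
\[
 b_1=\cdots=b_n=b_{n-1}'=b_n'=0
\]
therefore single out exactly one system of lifts. They say that the
lifts satisfy \eqref{eq:chain} for some chain, and this chain is then
unique and has homogeneous coefficients.

Under \eqref{eq:embedding}, the normalized lifts become the series of
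Definition~\ref{def:chain}, and $A_R$ becomes $\cA_{0,n+1}$. Thus the
chain is flat, and Corollary~\ref{cor:family} gives the homomorphism
$B\to R$. It is unique because an isomorphism of graded deformations
preserves the normalized lifts.
\end{proof}

\subsection{The hull}

We use the tangent and obstruction spaces $T^1_X$ and $T^2_X$; see
\cite[Sections~5 and~10]{Hartshorne}. They are $M$-graded, and
$T^1_X(-m)$ classifies the graded deformations over
$K[\epsilon]/(\epsilon^2)$ with $\deg\epsilon=m$. For a graded family,
the obstruction is computed from homogeneous equations and relations.
It is thus homogeneous, and when it vanishes, a graded lifting is
obtained by taking homogeneous parts of the correction terms.

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
Corollary~\ref{cor:family} provides the algebra $\cA$. We first check that
\begin{equation}\label{eq:quadratic}
 J\subset(t,x)^2.
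\end{equation}
By \eqref{eq:rho}, only the $\pi_{ij}$ with $i\ne j$ matter. A linear
term in $\pi_{ij}$ would give $w_i+w_j=rw_l$ with $r<a_l$. One of $i,j$,
say $i$, differs from $l$. The decomposition of $a_lw_l$ into $w_i$ and
$w_j+(a_l-r)w_l$ then contradicts Lemma~\ref{lem:divisors}.

Lemma~\ref{lem:firstorder}(1) gives $T^1_X(-m)=0$ for
$m\notin S\setminus\{0\}$. Applying Proposition~\ref{prop:universal} to
the dual numbers in the remaining degrees shows that the
Kodaira--Spencer map of our family is bijective. In particular, $T^1_X$
has finite dimension, so $\Def^X_\Lambda$ has a hull $H$
\cite{Schlessinger}. A classifying map $H\to\widehat B_\Lambda$ is an
isomorphism on relative cotangent spaces. We may thus write
$H=\Lambda[[t,x]]/J_H$ with $J_H\subset J\Lambda[[t,x]]$, and we must
prove equality.

Let $\mathfrak n\subset T_\Lambda$ be the maximal ideal of the origin,
and put $V=JT_\Lambda/\mathfrak nJT_\Lambda$. If the inclusion is
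strict, then by Nakayama's lemma some nonzero linear form on $V$
vanishes on $J_H$. Since our family lifts to $H$, this form lies in the
kernel of the obstruction map $V^*\to T^2_X$. That map is homogeneous,
so its kernel also contains a nonzero homogeneous form $\varphi$.

Let $J_\varphi\subset JT_\Lambda$ be the kernel of $\varphi$. For
$N\gg0$, the Artin--Rees lemma shows that
\[
 R'=T_\Lambda/(J_\varphi+\mathfrak n^N)\longrightarrow
 R=T_\Lambda/(JT_\Lambda+\mathfrak n^N)
\]
is a surjection of graded bases with kernel isomorphic to $K$. By the
choice of $\varphi$, the algebra $\cA\otimes_BR$ lifts to a graded
deformation over $R'$. Proposition~\ref{prop:universal} gives a map
$B\to R'$, which by uniqueness lifts the natural map $B\to R$. On each
variable, the composite $T\to B\to R'$ differs from the natural map
$T\to R'$ by an element killed by $\mathfrak n$. By
\eqref{eq:quadratic}, the two maps agree on $J$. Hence $J$ vanishes in
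$R'$, so $R'=R$, a contradiction.
\end{proof}

\begin{remark}\label{rem:Arndt}
Let $J^*\subset\C[[t,x]]$ be the ideal of the base of any miniversal
family whose generators satisfy \eqref{eq:chain}, such as the family of
\cite{Arndt} and \cite[Section~4]{Stevens13}. Over every Artinian
quotient, \eqref{eq:embedding} shows that the chain is flat. Hence
$J\subset J^*$. The resulting surjection
$\widehat B_\C\to\C[[t,x]]/J^*$ is a map between isomorphic Noetherian
rings, so it is bijective. Thus $J^*=J\C[[t,x]]$.
\end{remark}

\section{Components and continued fractions representing zero}\label{sec:components}

In this section we determine the flat chains over a field. The answer
depends only on which $t_i$ vanish and on the orders of the $f_i$ at $0$
and $-t_i$.

\subsection{Admissible sequences}

Call a sequence of integers $b_p,\ldots,b_q$, with $p<q$,
\emph{admissible} if there are positive real numbers $v_p,\ldots,v_q$
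such that
\begin{equation}\label{eq:admissible}
 b_pv_p\ge v_{p+1},\qquad
 b_iv_i\ge v_{i-1}+v_{i+1}\quad(p<i<q),\qquad
 b_qv_q\ge v_{q-1}.
\end{equation}
The next lemma is a form of the classical blowing-down argument for
continued fractions; compare \cite{Christophersen,Stevens91}.

\begin{lemma}\label{lem:admissible}
If $b_p,\ldots,b_q$ is admissible, then there is a zero sequence on
$[p,q]$ with $k_i\le b_i$ for all $i$.
\end{lemma}
\begin{proof}
All the $b_i$ are positive. If $b_i\ge2$ for $p<i<q$, take
$\alpha=(1,\ldots,1)$. Otherwise $b_i=1$ for some $p<i<q$, and so
$v_i\ge v_{i-1}+v_{i+1}$. Delete $b_i$ and $v_i$, and lower $b_{i-1}$
and $b_{i+1}$ by one. The inequalities \eqref{eq:admissible} persist.
By induction on the length, the shorter sequence bounds a zero sequence.
Inserting $\alpha_i=\alpha_{i-1}+\alpha_{i+1}$ gives $k_i=1$ and raises
$k_{i-1}$ and $k_{i+1}$ by one.
\end{proof}

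Zero sequences on $[p,q]$ and $[q,r]$ can be concatenated, since both
take the value $1$ at $q$. The result is a zero sequence on $[p,r]$,
whose entry $k_q$ is the sum of the two entries at $q$.

\subsection{Orders of vanishing and components}

Fix a homomorphism from $T$ to a field $K$, and consider the resulting
chain. An interval $[p,q]$ with $1\le p<q\le n$ is \emph{unbroken} if
$t_i=0$ for $p<i<q$. Its \emph{order sequence} is
\[
 b_i=\ord_0f_i\quad(p\le i<q),\qquad b_q=\ord_{-t_q}f_q.
\]

\begin{proposition}\label{prop:points}
The following conditions are equivalent:
\begin{enumerate}
\item[(a)] the chain is flat;
\item[(b)] the order sequence of every unbroken interval is admissible;
\item[(c)] the homomorphism $T\to K$ kills $I_\alpha$ for some
$\alpha\in\cK$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (a), and let $[p,q]$ be unbroken. By
Proposition~\ref{prop:flat} and Lemma~\ref{lem:straighten}, the ring
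$K[z_{p-1}^{\pm1},z_p]$ contains $z_p,\ldots,z_{q+1}$. The elements
$z_{p-1}$ and $z_p$ are algebraically independent; let $v$ be the
$z_p$-adic valuation. Put $v_{p-1}=0$, $v_p=1$, and $v_i=v(y_i)\ge0$ for
$p<i\le q+1$. Since $y_i=z_i$ for $p<i<q$, equation \eqref{eq:chain} gives
\begin{equation}\label{eq:valuation}
 v_{i-1}+v_{i+1}=v\bigl(f_i(z_i)\bigr),\qquad p\le i\le q.
\end{equation}
We claim that $v_p,\ldots,v_q$ are positive. Otherwise let $i$ be the
first index in $[p,q]$ with $v_i=0$. Then $z_p,\ldots,z_{i-1}$ vanish
modulo $z_p$, so $(C_{p,i-1})$ gives $y_i\equiv c/z_{p-1}$ for some
$c\in K$, necessarily nonzero. It follows that
$f_i(z_i)\equiv f_i(c/z_{p-1}-t_i)\ne0$. By \eqref{eq:valuation}, this
contradicts $v_{i-1}>0$. Hence all these values are positive, and the
right side of \eqref{eq:valuation} equals $b_iv_i$. As $v_{q+1}\ge0$,
this proves (b).

Now assume (b), and take any $1\le p<q\le n$. Cut $[p,q]$ into unbroken
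intervals at the interior indices with $t_i\ne0$. Apply
Lemma~\ref{lem:admissible} to each piece and concatenate. This gives a
zero sequence $\beta$ on $[p,q]$ such that $\beta_i=1$ whenever
$t_i\ne0$, and
\begin{equation}\label{eq:divides}
 (z+t_i)^{\beta_{i-1}}z^{\beta_{i+1}}\ \text{divides}\ f_i(z)^{\beta_i},
 \qquad p\le i\le q.
\end{equation}
At a cut, this uses that $z$ and $z+t_i$ are coprime. Multiplying the
equations \eqref{eq:chain} with exponents $\beta_i$ gives
\[
 z_{p-1}y_{q+1}=\prod_{i=p}^q
 \frac{f_i(z_i)^{\beta_i}}{y_i^{\beta_{i-1}}z_i^{\beta_{i+1}}}.
\]
This is the shape of the equations in \cite{Christophersen}.
By \eqref{eq:divides}, each factor is a polynomial in $z_i$. Thus
$(C_{p,q})$ holds, and Proposition~\ref{prop:flat} gives (a).
For $[p,q]=[1,n]$, we have $t_i=0$ for $i\notin F(\beta)$, and
\eqref{eq:divides} says that the polynomials \eqref{eq:D} for $\beta$
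divide the $Z_i$. Comparing degrees shows that $\beta\in\cK$, so (c)
holds as well.

Finally, assume (c), and let $[p,q]$ be unbroken. If $t_i=0$, then
$b_i\ge k_i$. If $t_p\ne0$, then $\alpha_p=1$ and $b_p\ge\alpha_{p+1}$.
If $t_q\ne0$, then $\alpha_q=1$ and $b_q\ge\alpha_{q-1}$. Hence
$v_i=\alpha_i$ satisfies \eqref{eq:admissible}, proving (b).
\end{proof}

The polynomial $D_i$ is monic of degree $k_i-1$. The generators of
$I_\alpha$ other than the $t_i$ therefore have the form
\begin{equation}\label{eq:generators}
 x_{i,r}+\sum_{s\ge k_i}h_{r,s}(t_i)\,x_{i,s},\qquad 1\le r<k_i,
\end{equation}
with integer polynomials $h_{r,s}$. In particular, $T/I_\alpha$ is a
polynomial ring over $\Z$, in the $t_i$ with $i\in F(\alpha)$ and the
$x_{i,s}$ with $k_i\le s<a_i$.

\begin{proof}[Proof of Theorem~\ref{thm:components}]
The ideals $I_\alpha$ are prime. Proposition~\ref{prop:points}, applied
to the residue fields of $T$, gives $\sqrt J=\bigcap_\alpha I_\alpha$.
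Thus the product of the ideals $I_\alpha\widehat B_\Lambda$ is
nilpotent. By \eqref{eq:generators}, the quotient by
$I_\alpha\widehat B_\Lambda$ is a power series ring over $\Lambda$ in
the stated number of variables, so it is a domain if $\Lambda$ is.

It remains to exclude inclusions. Suppose that
$I_{\alpha'}\widehat B_\Lambda\subset I_\alpha\widehat B_\Lambda$.
Setting all the $t_i$ equal to zero gives $k_i'\le k_i$ for every $i$.
On the other hand,
\[
 \sum_{i=1}^n\alpha_i\alpha_i'(k_i-k_i')
 =\sum_{i=1}^n\bigl(\alpha_i'(\alpha_{i-1}+\alpha_{i+1})
 -\alpha_i(\alpha_{i-1}'+\alpha_{i+1}')\bigr)=0.
\]
Hence $k=k'$, and therefore $\alpha=\alpha'$.
\end{proof}

\begin{example}\label{ex:five}
In Example~\ref{ex:quintic}, the set $\cK$ consists of $(1,1,1,1)$, and
$\sqrt J=(x_2,x_3)$. If instead $n=4$ and all $a_i\ge3$, there are five
components. With $\Delta=(Z_3(0)-Z_3(-t_3))/t_3$, they are
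\[
\begin{array}{c|c|l}
 \alpha&k&\text{generators of }I_\alpha\\ \hline
 (1,1,1,1)&(1,2,2,1)&x_{2,1},\ x_{3,1}\\
 (1,2,1,1)&(2,1,3,1)&t_2,\ x_{1,1},\ x_{3,1},\ \Delta\\
 (1,1,2,1)&(1,3,1,2)&t_3,\ x_{2,1},\ x_{2,2},\ x_{4,1}\\
 (1,2,3,1)&(2,2,1,3)&t_2,\ t_3,\ x_{1,1},\ x_{2,1},\ x_{4,1},\ x_{4,2}\\
 (1,3,2,1)&(3,1,2,2)&t_2,\ t_3,\ x_{1,1},\ x_{1,2},\ x_{3,1},\ x_{4,1}
\end{array}
\]
\end{example}

\section{The equations of the reduced base}\label{sec:radical}

In this section we compute the intersection of the ideals $I_\alpha$.
We construct products that vanish on every component and show that
their leading monomials generate the initial ideal.

\subsection{Divided differences and rounded continued fractions}

For $1\le r\le a_i$ and $0\le l\le r$, put
\begin{equation}\label{eq:Delta}
 \Delta_{i,r}^{l}=\res\frac{Z_i(z)}{(z+t_i)^lz^{r-l}}
 =\sum_{j=0}^{a_i-r}\binom{-l}{j}t_i^j\,x_{i,r+j}.
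\end{equation}
This is the divided difference of $Z_i$ at $r$ nodes, of which $l$ equal
$-t_i$ and the others equal $0$. It vanishes in any ring over which the
denominator divides $Z_i$.

\begin{definition}\label{def:words}
A \emph{word} $\omega=(r_1,\ldots,r_j;\Gamma)$, with $1\le j\le n$,
consists of integers $1\le r_i\le a_i$ and a set $\Gamma$ of indices $i$
with $1<i<n$ and $i\le j$. Put $c_1=r_1$ and, as long as $c_{i-1}>0$,
\[
 c_i=\begin{cases}
 r_i-1/c_{i-1},&i\notin\Gamma,\\
 r_i-\lceil1/c_{i-1}\rceil,&i\in\Gamma.
 \end{cases}
\]
The word is \emph{forbidden} if $c_1,\ldots,c_{j-1}$ are positive and
either $c_j<0$, or $c_j=0$ and $j<n$. For a forbidden word, set $l_1=0$
and $l_i=\min\{r_i,\lceil1/c_{i-1}\rceil-1\}$ for $2\le i\le j$, and define
\[
 G_\omega=\prod_{i\in\Gamma}t_i\cdot\prod_{i=1}^j\Delta_{i,r_i}^{l_i},
 \qquad
 \mu_\omega=\prod_{i\in\Gamma}t_i\cdot\prod_{i=1}^jx_{i,r_i}.
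\]
\end{definition}

Fix a lexicographic order on $T$ with
$x_{i,1}>x_{i,2}>\cdots>x_{i,a_i-1}>t_i$ for each $i$. By
\eqref{eq:Delta}, the polynomial $G_\omega$ is monic, and its leading
monomial is the squarefree monomial $\mu_\omega$.

\begin{proposition}\label{prop:vanishing}
For every forbidden word $\omega$ and every $\alpha\in\cK$, some factor
of $G_\omega$ lies in $I_\alpha$.
\end{proposition}
\begin{proof}
Suppose not. Then $\Gamma\subset F(\alpha)$. We prove by induction that
\begin{equation}\label{eq:ratio}
 \alpha_{i+1}/\alpha_i\le c_i,\qquad 1\le i\le j.
\end{equation}
With the convention $1/c_0=0$, the induction hypothesis gives
$\alpha_{i-1}/\alpha_i\ge1/c_{i-1}$.

Let $i\notin F(\alpha)$. Then $i\notin\Gamma$ and
$\Delta_{i,r_i}^{l_i}\equiv x_{i,r_i}$ modulo $I_\alpha$. This ideal
contains $x_{i,r}$ for $r<k_i$, so $k_i\le r_i$. Hence
\[
 \alpha_{i+1}/\alpha_i=k_i-\alpha_{i-1}/\alpha_i\le r_i-1/c_{i-1}=c_i.
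\]

Let $i\in F(\alpha)$. Then $\alpha_i=1$, so
$\alpha_{i-1}\ge\lceil1/c_{i-1}\rceil\ge l_i+1$. Since
$\Delta_{i,r_i}^{l_i}\notin I_\alpha$, the polynomial
$(z+t_i)^{l_i}z^{r_i-l_i}$ does not divide $D_i$. By \eqref{eq:D}, this
means that $r_i-l_i>\alpha_{i+1}$. In particular, $l_i<r_i$, so
$l_i=\lceil1/c_{i-1}\rceil-1$ and
\[
 \alpha_{i+1}\le r_i-\lceil1/c_{i-1}\rceil\le c_i.
\]

This proves \eqref{eq:ratio}. For $i=j$, it gives $c_j\ge0$, with strict
inequality if $j<n$. Thus $\omega$ is not forbidden, a contradiction.
\end{proof}

\subsection{The Gr\"obner basis}

For $\alpha\in\cK$, consider the monomial ideal
\[
 I_\alpha^0=(t_i:i\notin F(\alpha))+(x_{i,r}:r<k_i).
\]

\begin{proposition}\label{prop:monomials}
A monomial that lies in $I_\alpha^0$ for all $\alpha\in\cK$ is divisible
by $\mu_\omega$ for some forbidden word $\omega$.
\end{proposition}
\begin{proof}
Let $\mu$ be a monomial divisible by no such $\mu_\omega$. Let $\Gamma$
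be the set of indices $i$ for which $t_i$ divides $\mu$. Let $r_i$ be
the least $r$ for which $x_{i,r}$ divides $\mu$; it exists because
$x_{i,a_i}=1$. No initial segment of the word
$(r_1,\ldots,r_n;\Gamma)$ is forbidden. Hence $c_1,\ldots,c_{n-1}>0$
and $c_n\ge0$.

For consecutive elements $p<q$ of $\Gamma\cup\{1,n\}$, consider the integers
\[
 b_p=c_p,\qquad b_i=r_i\quad(p<i<q),\qquad b_q=\lceil1/c_{q-1}\rceil.
\]
They satisfy \eqref{eq:admissible} with $v_p=1$ and $v_{i+1}=c_iv_i$.
Apply Lemma~\ref{lem:admissible} to each such interval, and concatenate
the results to a zero sequence $\alpha$ on $[1,n]$. Then
$\Gamma\subset F(\alpha)$. For $i\in\Gamma$, we have
$k_i\le\lceil1/c_{i-1}\rceil+c_i=r_i$. Moreover, $k_1\le c_1=r_1$, and
$k_n\le\lceil1/c_{n-1}\rceil\le r_n$ because $c_n\ge0$. At the remaining
indices, $k_i\le b_i=r_i$. Thus $k_i\le r_i\le a_i$ for all $i$. It
follows that $\alpha\in\cK$ and $\mu\notin I_\alpha^0$.
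\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radical}]
Let $R$ be any nonzero ring. The generators of $I_\alpha$, namely the
$t_i$ with $i\notin F(\alpha)$ and the polynomials
\eqref{eq:generators}, are monic. Their leading monomials are the
distinct variables generating $I_\alpha^0$. They therefore form a
Gr\"obner basis of $I_\alpha T_R$, and the leading monomial of every
nonzero element of this ideal lies in $I_\alpha^0$.

By Proposition~\ref{prop:monomials}, the leading monomial of every
nonzero element of $\bigcap_\alpha I_\alpha T_R$ is thus divisible by
some $\mu_\omega$. By Proposition~\ref{prop:vanishing}, the monic
polynomials $G_\omega$ belong to this intersection. They consequently
form a Gr\"obner basis, and
\begin{equation}\label{eq:intersection}
 (G_\omega:\omega\text{ forbidden})\,T_R
 =\bigcap_{\alpha\in\cK}I_\alpha T_R.
\end{equation}
For $R=\Z$, this ideal is $\sqrt J$ by Theorem~\ref{thm:components}.
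Hence for every $R$ it contains $JT_R$ and is nilpotent modulo $JT_R$.
If $R$ is reduced, then so are the polynomial rings $T_R/I_\alpha T_R$,
and \eqref{eq:intersection} is the radical of $JT_R$.

Finally, $\Lambda[[t,x]]$ is flat over $T_\Lambda$, so
\eqref{eq:intersection} remains true in this ring. The quotients by the
$I_\alpha$ are power series rings over $\Lambda$, which are reduced when
$\Lambda$ is. This proves the last assertion.
\end{proof}

\begin{corollary}\label{cor:seminormal}
The ring $B_{\mathrm{red}}$ is a free $\Z$-module. For every field $K$,
the ring $B_{\mathrm{red}}\otimes K$ is reduced and seminormal, and it
degenerates flatly to the Stanley--Reisner ring $T_K/(\mu_\omega)$.
\end{corollary}
\begin{proof}
The monomials divisible by no $\mu_\omega$ form a $\Z$-basis of
$B_{\mathrm{red}}$, and $Q=B_{\mathrm{red}}\otimes K$ is reduced by
Theorem~\ref{thm:radical}. Choose positive integer weights for which
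$\mu_\omega$ is the initial form of $G_\omega$ for all $\omega$.
Homogenizing gives a positively graded flat $K[s]$-algebra
$\widetilde Q$ with $\widetilde Q/(s)=T_K/(\mu_\omega)$ and
$\widetilde Q[s^{-1}]\simeq Q[s^{\pm1}]$ \cite[Theorem~15.17]{Eisenbud}.

Stanley--Reisner rings are seminormal. By Heitmann's theorem
\cite{Heitmann}, a Noetherian local ring is seminormal if its quotient
by a nonzerodivisor in the maximal ideal is seminormal. Thus
$\widetilde Q$ is seminormal at its vertex. The locus where it fails to
be seminormal is closed and $\mathbb G_m$-stable, hence empty. It
follows that $Q[s^{\pm1}]$ and $Q$ are seminormal.
\end{proof}

\begin{example}\label{ex:eleven}
Let $n=4$ and all $a_i\ge3$, as in Example~\ref{ex:five}, so that
$\Delta=\Delta_{3,2}^1$. The word $(2,1,2;\varnothing)$ has
$(c_1,c_2,c_3)=(2,\frac12,0)$. It is forbidden, with $l_3=1$, and gives
$x_{1,2}x_{2,1}\Delta$. The radical is generated by the eleven products
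\begin{gather*}
 t_2x_{2,1},\quad t_3x_{3,1},\quad x_{1,1}x_{2,1},\quad
 x_{2,1}x_{3,1},\quad x_{3,1}x_{4,1},\\
 x_{2,2}x_{3,1}\cdot(t_2,\ x_{1,1},\ x_{4,2}),\qquad
 x_{2,1}\Delta\cdot(t_3,\ x_{1,2},\ x_{4,1}).
\end{gather*}
Indeed, they lie in all five ideals $I_\alpha$, and their leading
monomials generate the intersection of the five ideals $I_\alpha^0$.
\end{example}

\begin{remark}\label{rem:nonmonomial}
The degeneration in Corollary~\ref{cor:seminormal} is not trivial in
general. Take $n=7$, all $a_i=5$, and
\[
 \alpha=(1,2,3,1,1,1,1),\qquad \alpha'=(1,1,1,1,3,2,1).
\]
Over a field, the intersection of the two components is a product of
nonempty schemes, one for each index $i$. For $i=4$, the conditions say
that $Z_4=z^3(z+c)$ and that $(z+t_4)^2$ divides $z^2(z+c)$. The
resulting ideal
\[
 \bigl(t_4^2(c-t_4),\ t_4(3t_4-2c)\bigr)
\]
contains $t_4^3$ but not $t_4$. Thus two components of the reduced base
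can have nonreduced intersection at the origin, which is impossible for
a union of coordinate subspaces.
\end{remark}

\end{document}
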